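# The K-User Gaussian Interference Channel with Intermittent Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully connected $K$-user Gaussian interference channel in which each transmitter observes its own receiver's output through an erasure link. The cross links have a common strength. The direct strengths and the joint law of the erasures are arbitrary. Under phase fading, we determine the capacity region to within $O(\log K)$ bits per user at all signal levels. For almost every fixed gain matrix, the same region is accurate to within $o(\log\mathsf{INR})$. The region is an intersection of two-user regions with one change: the single-user bound depends on the probability that *some* other feedback link is on. As a consequence, under strong interference, feedback with probability of order $1/K$ gives every user the gain of perfect feedback. The coding scheme treats signals as polynomials in the cross gains and applies a derivation to them. By the Leibniz rule, forwarded feedback then creates no new interference at any receiver.

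## I. Introduction

Feedback can increase the capacity of the two-user Gaussian interference channel by an unbounded amount [2]. This gain survives when the feedback is rate-limited [3] or noisy [4]. Karakus, Wang and Diggavi [1] showed that it also survives when the feedback is passive and intermittent, and they found the capacity region to within a constant gap. Does it survive in a network with many users?

With two users, a transmitter can forward the interference it has learned at no cost to the other receiver, because that receiver wants this very signal. With three or more users, each transmitter learns a different mixture of signals. Forwarding that mixture creates new interference everywhere else.

Earlier work on fully connected networks avoids this difficulty by taking identical cross gains, so that all receivers see essentially the same mixture. In that setting, Mohajer, Tandon and Poor [5] approximated the symmetric capacity with perfect feedback. Ashraphijuo, Aggarwal and Wang [6] gave a symmetric rate for rate-limited feedback and conjectured a converse. For generic gains, feedback does not increase the degrees of freedom [7], although it can simplify alignment for a few users [8], [9]. Those results concern direct and cross links of comparable strength, where the unbounded gain of [2] is absent. To our knowledge, the gain for general $K$ and generic cross gains has been open, even for perfect feedback.

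Our main contribution is an approximate characterization of the entire capacity region for every $K$, when the cross links have a common strength. We allow arbitrary direct strengths and an arbitrary joint law of the feedback states, which all nodes learn with unit delay. The gap is $O(\log K)$ bits under phase fading, and $o(\log\mathsf{INR})$ for almost all fixed gains.

The result shows that every user retains the full two-user gain. Under strong interference a large network does better than a pair, because one feedback link can serve all other users at once. In particular, the joint law of the feedback states matters for $K\ge3$, whereas only the marginals matter in [1].

The new ingredient of the scheme is the derivation identity of Lemma 4.1. Its closest relative is aligned network diagonalization [12], in which relays substitute new variables into a polynomial. We also use polynomial alignment [10], [11], ergodic grouping of slots [13], the conversion of phases into shifts [14], and a common linear code [15]. The outer layer is quantize-map-and-forward with long messages [16], [17], with private signals at the noise level [18]. The converse extends the noise-splitting argument of [1], [19] to account for third users acting as relays.

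Section II gives the model and Section III the results. Section IV explains the scheme in an idealized setting. Sections V and VI prove achievability and the converse, and Section VII discusses the assumptions. The appendices construct the modulation.

## II. System Model

There are $K\ge2$ pairs. Transmitter $i$ (Tx$i$) has an independent uniform message $W_i$ for Receiver $i$ (Rx$i$), which observes
$$Y_i[t]=\sum_{j=1}^K H_{ij}[t]X_j[t]+Z_i[t],$$
$$H_{ii}=\sqrt{\mathsf{SNR}_i}\,h_{ii},\qquad H_{ij}=\sqrt{\mathsf{INR}}\,h_{ij}\quad(i\ne j).$$
The noises are independent $\mathcal{CN}(0,1)$, and each input has average power at most one.

The feedback states $S[t]\in\{0,1\}^K$ are i.i.d. over time and independent of the messages, gains and noises. Their joint law across users is arbitrary. Tx$i$ observes $S_i[t]Y_i[t]$ with unit delay and sees no other channel output. At time $t$, all nodes know the gains up to time $t$ and the states up to time $t-1$. We write
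$$p_i=\mathbb P(S_i=1),\qquad \bar p_i=\mathbb P(S_k=1\text{ for some }k\ne i).$$
The capacity region $\mathcal C$ is defined with vanishing average error probability. Logarithms are to base two, and $\log^+x=\max(0,\log x)$. We consider two models for the gains.

### A. Phase-Fading Model

The $h_{ij}[t]$ are uniform on the unit circle, independently across links and time.

### B. Fixed-Gain Model

The $h_{ij}$ are nonzero complex constants. Their magnitudes need not be equal.

## III. Main Results

Put $n=\log^+\mathsf{INR}$, $n_i=\log^+\mathsf{SNR}_i$ and $m_i=(n_i-n)^+$. Define
$$f_i=p_in+(1-p_i)(n-m_i)^+,\qquad g_i=\bar p_in+(1-\bar p_i)\min(n,n_i).$$
For a rate vector $R$, write $r_i=R_i-m_i$. Let $\bar{\mathcal C}$ be the set of $R\ge0$ such that, for all $i\ne j$,
$$r_i\le g_i,\tag{1}$$
$$r_i+r_j\le\min\{n,\ f_i+f_j\},\tag{2}$$
$$2r_i+r_j\le n+f_j.\tag{3}$$
Two regions are *within $\Delta$ bits* if, whenever $R$ lies in one of them, $((R_i-\Delta)^+)_i$ lies in the other.

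### A. Phase-Fading Model

**Theorem 3.1.** *There is an absolute constant $C_0$ such that, in the phase-fading model, $\mathcal C$ and $\bar{\mathcal C}$ are within $C_0\log K$ bits. This holds for all $K$, all $\mathsf{SNR}_1,\dots,\mathsf{SNR}_K,\mathsf{INR}$, and all laws of the feedback states.*

*Proof.* Section V and Appendix A prove achievability. Section VI proves the converse. ∎

**Remark 3.1.** The order $\log K$ cannot be improved for the region $\bar{\mathcal C}$. Take no feedback, $\mathsf{INR}=1$ and $\mathsf{SNR}_i=\mathsf{SNR}\ge K$. Then $\bar{\mathcal C}$ allows the symmetric rate $\log\mathsf{SNR}$.

Suppose the symmetric rate $R$ is achievable. Given the phases, the inputs are independent. By Fano's inequality, $X_j+Z/\sqrt{\mathsf{SNR}}$ has entropy power at least $2^{R-o(1)}/\mathsf{SNR}$, where $Z$ is unit noise. Each receiver's noise contains $K-1$ independent copies of $Z/\sqrt{\mathsf{SNR}}$. By the entropy power inequality, its interference plus noise has entropy power at least $(K-1)2^{R-o(1)}/\mathsf{SNR}$. Its output variance is at most $2\,\mathsf{SNR}$. Hence $R\le\log\mathsf{SNR}-\frac12\log\frac{K-1}2$.

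### B. Fixed-Gain Model

**Theorem 3.2.** *Fix $K$, the law of the feedback states, and a sequence of values of $(\mathsf{SNR}_1,\dots,\mathsf{SNR}_K,\mathsf{INR})$ whose $k$th term has $\mathsf{INR}\ge2^k$. For almost every $(h_{ij})\in\mathbb C^{K\times K}$, the regions $\mathcal C$ and $\bar{\mathcal C}$ are within $o(\log\mathsf{INR})$ bits along this sequence.*

*Proof.* See Sections V and VI and Appendix B. ∎

**Corollary 3.1 (Generalized degrees of freedom).** *Let $\mathsf{SNR}_i=\mathsf{SNR}$, $\mathsf{INR}=\mathsf{SNR}^\alpha$, $p_i=p$ and $\bar p_i=\bar p$. In the setting of either theorem, the symmetric capacity divided by $\log\mathsf{SNR}$ tends to*
$$d_{\rm sym}=\begin{cases}\min\{1-\alpha/2,\ 1-(1-p)\alpha\},&0<\alpha\le1/2,\\ \min\{1-\alpha/2,\ p+(1-p)\alpha\},&1/2\le\alpha\le1,\\ \min\{\alpha/2,\ 1+\bar p(\alpha-1)\},&\alpha\ge1.\end{cases}$$

*Proof.* On the diagonal, (3) follows from (2). The largest symmetric rate in $\bar{\mathcal C}$ is therefore $m_i+\min\{g_i,n/2,f_i\}$. ∎

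**Corollary 3.2 (Rare feedback).** *Under phase fading, the sum capacity with perfect feedback is $\sum_im_i+Kn/2$, to within $O(\log K)$ bits per user. It is attained to this accuracy if $p_i\ge1/2$ for all $i$. If $\mathsf{SNR}_i\le\mathsf{INR}$ for all $i$, then independent feedback links with $p_i=(\ln2)/(K-1)$ suffice.*

*Proof.* Averaging (2) over pairs gives $\sum_ir_i\le Kn/2$. The point $r_i=n/2$ is feasible whenever all $f_i,g_i\ge n/2$, which holds if all $p_i\ge1/2$. In the last case $f_i=n$ and $\bar p_i\ge1/2$. ∎

### C. Discussion of Results

*1) Pairs determine the region.* For $K=2$, inequalities (1)–(3) are those of [1] with equal cross strengths. For larger $K$, no inequality involving three rates appears.

*2) Feedback has two roles.* When $\mathsf{SNR}_i>\mathsf{INR}$, feedback helps Rx$i$ resolve interference, and the relevant probability is $p_i$. When $\mathsf{SNR}_i<\mathsf{INR}$, other users relay $W_i$, and the relevant probability is $\bar p_i$. Users do not compete for these relays. Even if all direct links are absent, one feedback link that is on half the time gives each of the other $K-1$ users about $\frac12\log\mathsf{INR}$ bits.

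## IV. Motivation of the Coding Scheme

Replace the $d=K(K-1)$ cross gains by indeterminates $x_{ij}$. Let $\mathcal R=\mathbb F[x_{ij}:i\ne j]$, where $\mathbb F$ is a finite field. Let $\mathcal R_k$ consist of the polynomials of degree less than $k$ in each variable.

For a set $A$ of users, let $\delta_A$ be the derivation
$$\delta_A=\sum_{i\ne j}\Big(\sum_{k\in A\setminus\{i,j\}}x_{ik}x_{kj}\Big)\frac{\partial}{\partial x_{ij}},$$
and put
$$\lambda_{A,i}=\sum_{k\in A\setminus\{i\}}x_{ik}x_{ki}.$$
The map $\delta_A$ sends $\mathcal R_k$ into $\mathcal R_{k+1}$. The polynomial $\lambda_{A,i}$ is nonzero whenever $A\setminus\{i\}$ is nonempty.

**Lemma 4.1.** *Given $u_j,v_j\in\mathcal R$, put*
$$\varepsilon_k=v_k-\sum_{j\ne k}x_{kj}u_j,\qquad z_j=\delta_Au_j+\mathbf 1\{j\in A\}\,v_j.$$
*Then for every $i$,*
$$\sum_{j\ne i}x_{ij}z_j=\delta_Av_i+\lambda_{A,i}u_i+\gamma_i,\qquad \gamma_i:=\sum_{k\in A\setminus\{i\}}x_{ik}\varepsilon_k-\delta_A\varepsilon_i.\tag{4}$$

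*Proof.* Apply the Leibniz rule to $v_i-\varepsilon_i=\sum_{j\ne i}x_{ij}u_j$:
$$\delta_A(v_i-\varepsilon_i)=\sum_{j\ne i}x_{ij}\delta_Au_j+\sum_{k\in A\setminus\{i\}}x_{ik}\sum_{j\ne i,k}x_{kj}u_j.$$
The innermost sum equals $v_k-\varepsilon_k-x_{ki}u_i$. Rearranging gives (4). ∎

Consider an idealized channel in which a slot carries one polynomial of large degree, worth $n$ bits. In the first slot Tx$j$ sends $u_j$, and the interference at Rx$i$ is exactly $v_i=\sum_{j\ne i}x_{ij}u_j$. Thus $\gamma_i=0$. Let $A$ be the set of users whose feedback was on. In the second slot Tx$j$ sends $z_j$, which it can compute. The increase in degree has negligible cost.

By (4), the interference at Rx$i$ in the second slot is a function of $u_i$ and $v_i$ alone. This has two uses.

1. Suppose the direct links are absent and $A=\{K\}$. Each Rx$i$ with $i<K$ subtracts $\delta_Av_i$ from its second observation and divides by $x_{iK}x_{Ki}$. It obtains $u_i$, at rate $n/2$.
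2. Suppose the direct links are very strong and $A$ contains all users. Rx$i$ reads $u_i$ and $z_i$ above the interference and computes $v_i=z_i-\delta_Au_i$. By (4), it can remove the interference from both slots. Only $z_i$ is redundant, so the loss is $n/2$ bits per slot.

The actual scheme must also handle rounding errors and overlap between the desired and interfering signals.

## V. Achievability Proof

If $\mathsf{INR}<1$, then $\bar{\mathcal C}$ is given by $R_i\le n_i$, and treating interference as noise loses at most $\log K$ bits. We therefore assume $\mathsf{INR}\ge1$. Put
$$\rho_i=\sqrt{\mathsf{SNR}_i/\mathsf{INR}},\qquad \bar\rho_i=\max(1,\rho_i),$$
so that $m_i=2\log\bar\rho_i$.

In this section $\Delta\ge1$ denotes a loss that may change from line to line. Under phase fading it is $O(\log K)$, with an absolute constant. For fixed gains it is $O(K\eta n)$, where $\eta>0$ is arbitrary, and statements hold for almost every gain matrix and all sufficiently late terms of the sequence. Theorem 3.2 then follows by letting $\eta\to0$ through a countable set.

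### A. Overview of the Achievable Strategy

Transmission uses $B$ blocks of $N$ slots. Each transmitter keeps a list of polynomials. The list starts with its common message and grows by the polynomials $z_j$ of Lemma 4.1. In each block, all transmitters apply the same random matrix to their lists and add a private codeword.

The next lemma contains everything we need about the physical channel. Part 1 says that it imitates the polynomial channel up to a small amount of side information. Part 2 bounds the probability of confusing two signals.

**Lemma 5.1.** *There are a finite field $\mathbb F$, integers $\ell$ and $L>\ell+1$ with $(1+1/\ell)^dn\le n+\Delta$, and a number $\sigma\ge\max_i\{1,|h_{ii}|\}$ with $\log\sigma\le\Delta$, for which the following holds.*

*For each large $N$ there is an integer $T$ and a way to use a block of $N$ slots. Each Tx$j$ supplies $U_j\in\mathcal R_{L-1}^T$ and a vector $\Pi_j\in\mathbb C^N$ with entries in the unit disc, and sends a signal of energy at most $N$. Write $V_i=\sum_{j\ne i}x_{ij}U_j$.*

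*With probability tending to one, the gains and states of the block are* regular. *In that case they determine:*

- *a finite set of* records *$\tau$, each with a set $A_\tau$ of users and a map $\psi^\tau:\mathcal R_L^T\to\mathcal R_\ell$;*
- *maps $\Phi_i:\mathcal R_{L-1}^T\times\mathcal R_L^T\to\mathbb C^N$;*
- *sets $\Gamma_i$ of at most $2^{N\Delta}$ triples $(\iota,\gamma,o)$, with $\iota^\tau\in\mathcal R_\ell$, $\gamma^\tau\in\mathcal R_{\ell+2}$ and $o\in\mathbb C^N$.*

*These objects have two properties.*

*1) Put $u_j^\tau=\psi^\tau(U_j)$. The block defines polynomials $v_k^\tau\in\mathcal R_\ell$, and Tx$k$ can compute $v_k^\tau$ whenever $k\in A_\tau$. Outside a noise event of vanishing probability, some $(\iota,\gamma,o)\in\Gamma_i$ satisfies the following. For every $\tau$, we have $v_i^\tau=\psi^\tau(V_i)+\iota^\tau$, and $\gamma^\tau$ is the term $\gamma_i$ of (4) for $(A_\tau,u^\tau,v^\tau)$. Moreover, a rescaled version $Y_i'$ of the output satisfies*
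$$\|Y_i'-\Phi_i(U_i,V_i)-\rho_ih_{ii}\Pi_i-o\|\le\sigma\sqrt N.\tag{5}$$

*2) Let $\mathbf G$ have $T$ rows and independent uniform entries in $\mathcal R_{L-\ell-1}$. Fix vectors $\mathbf a,\mathbf a'$ over $\mathcal R_{\ell+1}$ and $\mathbf w,\mathbf w'$ over $\mathcal R_{\ell+2}$. Let $U,U',V,V'$ be their respective images under $\mathbf G$. Let $\mathcal E$ be the event*
$$\|\Phi_i(U,V)-\Phi_i(U',V')\|\le4\sigma\bar\rho_i\sqrt N.$$

*(a) If $\mathbf a\ne\mathbf a'$ and $\mathbf w\ne\mathbf w'$, then $\mathbb P(\mathcal E)\le2^{-N(n-\Delta)}$.*

*(b) If $\mathbf a=\mathbf a'$ and $\mathbf w\ne\mathbf w'$, then*
$$\mathbb P\big(\mathcal E,\ \psi^\tau(V)=\psi^\tau(V')\text{ whenever }i\in A_\tau\big)\le2^{-N(f_i-\Delta)}.$$

*(c) If $\mathbf a\ne\mathbf a'$ and $\mathbf w=\mathbf w'$, then*
$$\mathbb P\big(\mathcal E,\ \psi^\tau(U)=\psi^\tau(U')\text{ whenever }A_\tau\setminus\{i\}\ne\emptyset\big)\le2^{-N(g_i-\Delta)}.$$

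*Proof.* See Appendix A for phase fading and Appendix B for fixed gains. ∎

### B. Codebook Generation

Fix an integer $B\ge\max(n,1)$ and common rates $c_1,\dots,c_K\in[0,n]$. Put $e_i=\max_{j\ne i}c_j$.

For each of the $2^{NBR_j}$ messages $W$ of user $j$, draw a list $\mathbf a_j^W$ of
$$\big\lceil NBc_j/(\ell^d\log|\mathbb F|)\big\rceil$$
uniform elements of $\mathcal R_\ell$. Pad the lists of all users with trailing zeros to a common length. For each message $W$ and block $b$, draw $\Pi_j^W(b)$ with entries uniform on the unit disc. For each block, draw one matrix $\mathbf G_b$ as in Lemma 5.1, with as many columns as needed. All these draws are independent.

### C. Encoding

Tx$j$ starts with $\mathbf a_j(1)=\mathbf a_j^{W_j}$. In block $b$ it supplies $U_j(b)=\mathbf G_b\mathbf a_j(b)$ and $\Pi_j^{W_j}(b)$. It forms $\mathbf a_j(b+1)$ by appending, for every record of that block,
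$$\delta_{A_\tau}u_j^\tau+\mathbf 1\{j\in A_\tau\}\,v_j^\tau.\tag{6}$$
Nothing is appended after an irregular block.

Define the interference list $\mathbf w_i(b)=\sum_{j\ne i}x_{ij}\mathbf a_j(b)$. Then $V_i(b)=\mathbf G_b\mathbf w_i(b)$. By Lemma 4.1, the entries appended to this list are
$$\delta_{A_\tau}v_i^\tau+\lambda_{A_\tau,i}u_i^\tau+\gamma^\tau.\tag{7}$$
The entries of $\mathbf w_i(1)$ lie in $\mathcal R_{\ell+1}$ and vanish beyond the longest unpadded interfering list. Hence $\mathbf w_i(1)$ belongs to a fixed set $\mathcal W_i$ of size at most $2^{NB(e_i+\Delta)}$.

### D. Decoding

For now, give Rx$i$ the triples $(\iota,\gamma,o)$ of all $B$ blocks as side information.

A *hypothesis* is a pair $(W,\mathbf w)$ with $\mathbf w\in\mathcal W_i$. Together with the side information, it determines a sequence of lists starting from $\mathbf a(1)=\mathbf a_i^W$ and $\mathbf w(1)=\mathbf w$. In block $b$, compute
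$$U=\mathbf G_b\mathbf a(b),\quad V=\mathbf G_b\mathbf w(b),\quad u^\tau=\psi^\tau(U),\quad v^\tau=\psi^\tau(V)+\iota^\tau.$$
Then append (6) to $\mathbf a(b)$ and (7) to $\mathbf w(b)$. The entries of these lists stay in $\mathcal R_{\ell+1}$ and $\mathcal R_{\ell+2}$, respectively.

The receiver outputs the message of a hypothesis that satisfies (5) in every block, with private codewords $\Pi_i^W(b)$. The true hypothesis reproduces the actual lists, so it passes with probability tending to one.

### E. Error Analysis

**Lemma 5.2.** *A rate vector is achievable if every user with $R_i>0$ satisfies*
$$r_i+\Delta\le\min\{c_i,\ c_i-e_i+f_i,\ g_i,\ n-e_i\}.\tag{8}$$

*Proof.* Condition on regular gains and states, on the messages, and on all initial lists. The actual side information depends on the matrices $\mathbf G_b$. We therefore take a union bound over its at most $2^{NB\Delta}$ possible values.

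Fix one such value, and use it to run both the true hypothesis and a hypothesis with a wrong message. Say that they *collide* in block $b$ if their predictions $\Phi_i(U,V)+\rho_ih_{ii}\Pi$ are within $2\sigma\sqrt N$. If both pass the decoder's test, they collide in every block.

Condition further on the matrices and private codebooks of earlier blocks. This fixes the lists at the start of block $b$. A collision implies the event $\mathcal E$. Given also $\mathbf G_b$ and the true private codeword, a collision confines the wrong private codeword to a ball of radius $2\sigma\sqrt N/(\rho_i|h_{ii}|)$. Comparing volumes, this has probability at most $2^{-N(m_i-\Delta)}$.

Lists only grow, so two lists that differ once differ forever. There are four initial cases.

| Initial lists | Exponent $E$ | Expected number of hypotheses, at most |
|---|---|---|
| $\mathbf a=\mathbf a'$, $\mathbf w=\mathbf w'$ | $0$ | $2^{NB(R_i-c_i)}$ |
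| $\mathbf a=\mathbf a'$, $\mathbf w\ne\mathbf w'$ | $f_i$ | $2^{NB(R_i-c_i+e_i+\Delta)}$ |
| $\mathbf a\ne\mathbf a'$, $\mathbf w=\mathbf w'$ | $g_i$ | $2^{NBR_i}$ |
| $\mathbf a\ne\mathbf a'$, $\mathbf w\ne\mathbf w'$ | $n$ | $2^{NB(R_i+e_i+\Delta)}$ |

The expectation is over the initial lists. We claim that in each case the probability of colliding in all blocks is at most
$$B\,2^{-NBm_i-N(B-1)E+NB\Delta}.\tag{9}$$

The first case uses only the private codewords. The fourth also uses Lemma 5.1(2a) in every block.

In the second case, fix the last block $b_0$ at whose start the lists $\mathbf a,\mathbf a'$ agree. In each block before $b_0$, the appended entries (6) agree. This means that $\psi^\tau(V)=\psi^\tau(V')$ whenever $i\in A_\tau$, so part (2b) applies. In each block after $b_0$, part (2a) applies, and $n\ge f_i$. Multiplying these conditional bounds and summing over $b_0$ gives (9).

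In the third case, let $b_0$ be the last block at whose start $\mathbf w,\mathbf w'$ agree. In each earlier block, agreement of (7) gives
$$\lambda_{A_\tau,i}\big(\psi^\tau(U)-\psi^\tau(U')\big)=0.$$
Since $\mathcal R$ is an integral domain, part (2c) applies there. Part (2a) applies after $b_0$, and $n\ge g_i$. This proves (9).

Since $E\le B$, the table and (9) show that the error probability tends to zero as $N\to\infty$ under (8).

It remains to remove the side information. Give it one extra value for irregular blocks and atypical noise. Its entropy is then at most $NB\Delta$. Let $\Omega$ denote all gains and states. By Fano's inequality,
$$I(W_i;Y_i^{NB}\mid\Omega,\text{codebooks})\ge NB(R_i-\Delta-o(1)).$$
Repeat the whole $B$-block procedure with independent codebooks. This is a memoryless interference channel with inputs $W_i$. Independent random outer codes achieve these mutual informations simultaneously, and some realization of the codebooks performs as well as the average. The power constraint holds for every realization. A user of rate zero has one message and still performs (6). Enlarging $\Delta$ completes the proof. ∎

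### F. Rate Region Evaluation

**Lemma 5.3.** *For every $R\in\bar{\mathcal C}$ there are $c_1,\dots,c_K\in[0,n]$ such that, for all $i\ne j$,*
$$r_i\le c_i,\qquad r_i\le c_i-c_j+f_i,\qquad r_i\le n-c_j.\tag{10}$$

*Proof.* By (2), at most one user has $r_k>f_k$. Let $k$ be that user if there is one, and otherwise let $k$ maximize $r_k$. Put
$$\theta=(r_k-f_k)^+,\qquad s=\min_{j\ne k}(f_j-r_j),\qquad \mu=\max_{j\ne k}r_j^+.$$
Then $s\ge\theta$. Set
$$c_k=c:=\max(r_k,\mu+\theta),\qquad c_j=c':=\max(\mu,c-s)\quad(j\ne k).$$
The first inequality of (10) is immediate. The second follows from $\theta\le c-c'\le s$.

For the third, note that all $r_i\le n$ by (1). We first show that $2\mu+\theta\le n$. This is clear if $\mu=0$. If $\mu,\theta>0$, it is (3). If $\mu>0=\theta$, then $2\mu\le\mu+r_k\le n$ by (2).

Together with (2), this gives $c\le n$ and $r_i+c\le n$ for $i\ne k$. It remains to show $r_k+c'\le n$. If $c'=\mu$, this follows from (1) or (2). Otherwise $c'=r_k-s$, and it follows from (3). ∎

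By (1) and Lemmas 5.2 and 5.3, the vector $((R_i-\Delta)^+)_i$ is achievable for every $R\in\bar{\mathcal C}$.

## VI. Converse Proof

Consider a code of length $N$. All information quantities are conditioned on the gains and states $\Omega$, and we omit the $o(N)$ terms from Fano's inequality. Here $\Delta=O(\log K)$ under phase fading. For fixed gains, $\Delta$ is a constant depending on $(h_{ij})$.

The input powers $\mathbb E[|X_j[t]|^2\mid\Omega]$ are independent of $S[t]$. We may therefore apply Jensen's inequality and the power constraint separately for each value of the current state.

### A. Bounds on $R_i$

Give Rx$i$ the other messages and the signals $S_kY_k$, $k\ne i$. It can then compute all other inputs causally. The Gaussian entropy bound gives
$$R_i\le\mathbb E\log\Big(1+|H_{ii}|^2+\sum_{k\ne i}S_k|H_{ki}|^2\Big)\le\bar p_i\max(n,n_i)+(1-\bar p_i)n_i+\Delta.$$
The right side is $m_i+g_i+\Delta$. This proves (1) up to $\Delta$.

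### B. Bounds on $R_i+R_j$ and $2R_i+R_j$

Split $Z_i=\sum_{j=1}^KZ_{ij}$ into independent $\mathcal{CN}(0,1/K)$ terms. Define
$$Y_{ij}=H_{ij}X_j+Z_{ij},\qquad O_j=(Y_{ij})_{i\ne j},\qquad J_i=\sum_{j\ne i}Y_{ij}.$$
Thus $O_j$ collects the interference leaving user $j$, and $Y_i=Y_{ii}+J_i$. Put
$$O=(O_j)_j,\qquad \omega_j=(W_j,Z_{jj}^N),\qquad \Theta_j=(O_j,S_jJ_j).$$
We normalize differential entropy by subtracting $\log(\pi e/K)$ per complex coordinate. Each $Z_{ij}[t]$ then has entropy zero.

**Lemma 6.1.** *Given $O^{t-1}$, the pairs $(\omega_j,O_j[t])$ are independent. The conditional law of the $j$th pair depends only on $\Theta_j^{t-1}$.*

*Proof.* By induction, $X_j[t]$ is a function of $\omega_j$ and $(S_jJ_j)^{t-1}$. The joint density of $(\omega_1,\dots,\omega_K,O^t)$ is
$$\prod_j\Big(p(\omega_j)\prod_{s\le t}p\big(O_j[s]\mid X_j[s]\big)\Big).$$
Its $j$th factor depends only on $\omega_j$, $O_j[t]$ and $\Theta_j^{t-1}$. ∎

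We may therefore define
$$c_j=\frac1N\sum_th(O_j[t]\mid O^{t-1})=\frac1N\sum_th(O_j[t]\mid\Theta_j^{t-1}).$$
We show that these numbers satisfy (10) up to $\Delta$.

Variance bounds give, on average over time,
$$\begin{aligned}h(J_i)&\le n+\Delta,& h(Y_i)&\le m_i+n+\Delta,\\ h(Y_{ii}\mid O_i)&\le m_i+\Delta,& h(Y_i\mid O_i)&\le\max(m_i,n)+\Delta.\end{aligned}\tag{11}$$
For the conditional bounds, subtract $(H_{ii}/H_{ji})Y_{ji}$ for some $j\ne i$ if $\mathsf{INR}\ge1$, and drop the conditioning otherwise.

Next fix $j\ne i$. The residuals $Y_{kj}-(h_{kj}/h_{ij})Y_{ij}$, $k\ne i,j$, contain only noise. Their joint entropy is
$$\log\Big(1+\sum_{k\ne i,j}|h_{kj}/h_{ij}|^2\Big)\le\Delta.$$
Let $\mathcal A$ be any function of $(\omega_i,O^{t-1},O_i[t])$. Condition further on $\omega_i$, $O^{t-1}$ and all $O_k[t]$ with $k\ne j$. Lemma 6.1 and the residual bound give
$$\min\{h(J_i[t]\mid\mathcal A),\,h(Y_i[t]\mid\mathcal A)\}\ge h(Y_{ij}[t]\mid O^{t-1})\ge h(O_j[t]\mid O^{t-1})-\Delta.\tag{12}$$

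*First inequality.* Give Rx$i$ the signals $(O,Y_{ii})$. Since $Y_{ii}^t$ is a function of $(\omega_i,O^{t-1})$, Lemma 6.1 removes the other users' current signals from the chain rule:
$$NR_i\le\sum_tI(W_i;O_i[t],Y_{ii}[t]\mid O^{t-1},Y_{ii}^{t-1}).$$
Once $W_i$ is added to the conditioning, only fresh noise remains. By (11), $R_i\le c_i+m_i+\Delta$.

*Second inequality.* Give Rx$i$ the enhanced output
$$\breve Y_i=\begin{cases}(O_i,Y_{ii},J_i),&S_i=1,\\(O_i,Y_i),&S_i=0.\end{cases}$$
It determines $\Theta_i$ and $Y_i$. By (11),
$$\frac1Nh(\breve Y_i^N)\le c_i+p_i(m_i+n)+(1-p_i)\max(m_i,n)+\Delta=c_i+m_i+f_i+\Delta.$$
Given $(W_i,\breve Y_i^{t-1})$, the input $X_i[t]$ is known, so $O_i[t]$ and $Y_{ii}[t]$ contribute zero entropy. Applying (12) to the last component gives $h(\breve Y_i^N\mid W_i)\ge N(c_j-\Delta)$. Hence $r_i\le c_i-c_j+f_i+\Delta$.

*Third inequality.* By (11) and (12),
$$NR_i\le\sum_t\big[h(Y_i[t])-h(Y_i[t]\mid W_i,Y_i^{t-1})\big]\le N(m_i+n-c_j+\Delta).$$

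We now eliminate the $c_j$. Up to a multiple of $\Delta$,
$$\begin{aligned}r_i+r_j&\le(n-c_j)+c_j=n,\\ r_i+r_j&\le(c_i-c_j+f_i)+(c_j-c_i+f_j)=f_i+f_j,\\ 2r_i+r_j&\le c_i+(n-c_j)+(c_j-c_i+f_j)=n+f_j.\end{aligned}$$
Written in terms of $R$, inequalities (1)–(3) have nonnegative coefficients and right sides. It follows that $((R_i-\Delta)^+)_i\in\bar{\mathcal C}$ for every achievable $R$. ∎

## VII. Discussion and Extensions

The two-user benefit of intermittent feedback extends to any number of users with generic cross gains of common strength. Three limitations remain.

First, we do not treat unequal cross strengths, which [1] allows for two users. Some restriction on the cross links is needed for an answer that does not depend on $K$. In the cyclic network, for example, the perfect-feedback gain per user decays with $K$ [20].

Second, the transmitters use each other's past feedback states to choose $\delta_A$. If all $p_i>0$, this knowledge is free at the level of Corollary 3.1. After each block, the transmitters can broadcast their $N$ state bits in turn and hear one another through feedback. This takes $O(N/\log\mathsf{INR})$ slots. We do not claim the uniform gap of Theorem 3.1 without this knowledge.

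Third, the scheme needs very long blocks, and we have not optimized $C_0$.

## References

[1] C. Karakus, I.-H. Wang and S. Diggavi, "Gaussian interference channel with intermittent feedback," arXiv:1408.4590.

[2] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, 2011.

[3] A. Vahid, C. Suh and A. S. Avestimehr, "Interference channels with rate-limited feedback," *IEEE Trans. Inf. Theory*, 2012.

[4] V. Quintero, S. M. Perlaza, I. Esnaola and J.-M. Gorce, "Approximate capacity region of the two-user Gaussian interference channel with noisy channel-output feedback," arXiv:1611.05322.

[5] S. Mohajer, R. Tandon and H. V. Poor, "On the feedback capacity of the fully connected $K$-user interference channel," arXiv:1110.6487.

[6] M. Ashraphijuo, V. Aggarwal and X. Wang, "On the symmetric $K$-user interference channels with limited feedback," arXiv:1403.0957.

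[7] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, 2009.

[8] D. S. Papailiopoulos, C. Suh and A. G. Dimakis, "Feedback in the $K$-user interference channel," *Proc. IEEE ISIT*, 2012.

[9] Q. Geng, S. Kannan and P. Viswanath, "Interactive interference alignment," arXiv:1211.0985.

[10] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[11] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[12] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, 2014.

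[13] B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[14] U. Niesen, B. Nazer and P. Whiting, "Computation alignment: Capacity approximation without noise accumulation," *IEEE Trans. Inf. Theory*, 2013.

[15] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[16] A. S. Avestimehr, S. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[17] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[18] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[19] A. Khisti and A. Lapidoth, "Multiple access channels with intermittent feedback and side information," *Proc. IEEE ISIT*, 2013.

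[20] R. Tandon, S. Mohajer and H. V. Poor, "On the symmetric feedback capacity of the $K$-user cyclic Z-interference channel," arXiv:1109.1507.

[21] R. Breusch, "Zur Verallgemeinerung des Bertrandschen Postulates, daß zwischen $x$ und $2x$ stets Primzahlen liegen," *Math. Z.*, 1932.

[22] D. Kleinbock, "Baker–Sprindžuk conjectures for complex analytic manifolds," arXiv:math/0210369.

## Appendix A. Proof of Lemma 5.1 for Phase Fading

All implied constants in this appendix are absolute. Call a vector *short* if its norm is at most $K^{O(1)}\sqrt N$. We write $\approx$ for equality up to a short vector.

We use the following counting bound. Let $N_1+N_2\le2N$ and $a_1,a_2\ge1$. A product of balls of radii $a_1\sqrt N$ and $a_2\sqrt N$ in $\mathbb C^{N_1}\times\mathbb C^{N_2}$ contains at most
$$2^{O(N)}a_1^{2N_1}a_2^{2N_2}\tag{13}$$
points of any unitary image of $\mathbb Z[\mathrm i]^{N_1+N_2}$. To see this, place a unit cube at each point and compare volumes. In particular, there are $K^{O(N)}$ short integer vectors.

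### A. Parameters

For $x\ge7$, the interval $[x,2x]$ contains a prime congruent to $3$ modulo $4$ [21]. Using $3$ or $7$ for small values, we can choose such a prime $q$ with $\sqrt{\mathsf{INR}}\le q\le3\sqrt{\mathsf{INR}}$. Let $\mathbb F=\mathbb Z[\mathrm i]/(q)$, a field with $q^2$ elements. Represent its elements by Gaussian integers whose real and imaginary parts lie in $(-q/2,q/2)$.

Put $\eta=1/(K(n+4))$, so that $q^{2K\eta}\le2$. Choose $\ell\ge q$ with
$$(1+2/\ell)^d-(1-1/\ell)^d\le\eta.\tag{14}$$
Choose a multiple $L$ of $\ell$ with $L>\ell+1$, $L\ge q\max_i\rho_i$ and $(1-(\ell+1)/L)^{d+1}\ge1-\eta$. Put $D=(L-\ell-1)^d$.

### B. Modulation

Rx$i$ multiplies its output by $h_{11}/h_{ii}$, and Tx$i$ does the same to its feedback. We may thus assume that all direct phases equal one variable $y$. The variable $y$ and the $d$ cross phases remain independent and uniform.

Round these $d+1$ phases down to $L$th roots of unity. A *frame* consists of one slot for each of the $L^{d+1}$ patterns. Fill $M=\lfloor(1-\eta)N/L^{d+1}\rfloor$ frames causally, by assigning each slot to the first frame that lacks its pattern. Slots left over are unused. With probability tending to one, all frames are completed. Put $N_0=ML^{d+1}$ and $T=(L-1)M$. Then $DT\ge(1-3\eta)N$ for large $N$.

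Assign $L-1$ entries of $U\in\mathcal R_L^T$ to each frame, and regard them as one polynomial $\sum_{s=0}^{L-2}y^sU_s(x)$. Let $\mathsf F$ evaluate each frame's polynomial at the rounded phases of its slots and multiply by $L^{-(d+1)/2}$. This is a unitary Fourier transform on coefficient vectors. Extend its output by zero on unused slots. Tx$j$ sends
$$X_j=(\mathsf FU_j+\Pi_j)/(2q),$$
which has energy at most $N$.

Over the Gaussian integers, write $\sum_{j\ne i}x_{ij}U_j=V_i+qQ_i$. The coefficients of $Q_i$ have modulus at most $K$, so $Q_i$ has $K^{O(N)}$ possible values. Put $Y_i'=2qY_i/\sqrt{\mathsf{INR}}$.

Assume that all noise vectors have norm at most $2\sqrt N$. The scaled noise, the private interference and the phase-rounding errors are then short. Hence (5) holds with $\sigma=K^{O(1)}$ and
$$\Phi_i(U,V)=\mathsf F(\rho_iyU+V),\qquad o=q\mathsf FQ_i.$$

### C. Records and Side Information

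Erasures break up the frames, so we regroup the used slots after the block. Round the cross phases down to $\ell$th roots of unity. Each of these coarse patterns occurs $N_0/\ell^d$ times. A *record* $\tau$ consists of $\ell^d$ used slots, one for each coarse pattern, all with the same set $A_\tau$ of active feedback links. Form as many disjoint records as possible.

The states are independent of the phases. By the law of large numbers, with probability tending to one, for each $i$:

- the records with $i\in A_\tau$ cover at least $(p_i-\eta)N_0$ slots;
- the records with $A_\tau\setminus\{i\}\ne\emptyset$ cover at least $(\bar p_i-\eta)N_0$ slots.

A block is regular if this holds and all frames are complete.

Let $\mathsf T_\tau$ restrict a vector to the record $\tau$ and apply the unitary inverse Fourier transform on $\mathbb Z_\ell^d$. Its output is the coefficient vector of a polynomial of degree less than $\ell$ in each variable. Put $\mathsf T=(\mathsf T_\tau)_\tau$. Let $E_k$ be $Y_k'$ with the contribution of $X_k$ removed. With $[\,\cdot\,]$ denoting rounding to Gaussian integers, define
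$$\psi^\tau(U)=[\mathsf T_\tau\mathsf FU]\bmod q,\qquad v_k^\tau=[\mathsf T_\tau E_k]\bmod q.$$
Tx$k$ can compute $v_k^\tau$ when $k\in A_\tau$.

Since $E_i\approx\mathsf FV_i+q\mathsf FQ_i$, we have $[\mathsf TE_i]-[\mathsf T\mathsf FV_i]\approx q\mathsf T\mathsf FQ_i$. Thus $\iota$ has $K^{O(N)}$ possible values.

Under $\mathsf T_\tau$, multiplication by the coarse phase of link $(k,j)$ becomes multiplication by $x_{kj}$ modulo $x_{kj}^\ell-1$. Since $\ell\ge q$, it follows that
$$[\mathsf TE_k]\approx\sum_{j\ne k}x_{kj}[\mathsf T\mathsf FU_j]$$
with these cyclic products. A cyclic product differs from the ordinary product only at *boundary monomials*, those having some exponent equal to $0$ or $\ell$. By (14), all records together have at most $\eta N$ boundary monomials.

Consequently $\varepsilon_k=s_k+b_k$ modulo $q$, where $s_k$ is a short integer vector and $b_k$ is supported on the boundary. By (4), the vector $\gamma$ is determined by $b_1,\dots,b_K$ and the two short integer vectors
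$$s_i\qquad\text{and}\qquad\Big(\sum_{k\in A_\tau\setminus\{i\}}x_{ik}s_k^\tau\Big)_\tau.$$
It has at most $q^{2K\eta N}K^{O(N)}=K^{O(N)}$ values. All these sets of possible values depend only on the gains and states. This proves part 1.

### D. Collision Probabilities

Suppose $\mathbf w\ne\mathbf w'$. Multiplication by a nonzero polynomial is injective. Each entry of $\mathbf G(\mathbf w-\mathbf w')$ therefore takes any given value with probability at most $q^{-2D}$, independently across rows. Hence the difference $V-V'$ of integer representatives takes any given value with probability at most
$$q^{-2DT}\le2^{-N(n-O(1))}.\tag{15}$$
Its norm is at most $2q\sqrt N$. The same statements hold for $U-U'$ when $\mathbf a\ne\mathbf a'$.

*(a)* The event $\mathcal E$ places the coefficient vector of $\rho_iy(U-U')+(V-V')$ in one of $K^{O(N)}$ cubes of side $\bar\rho_i$. Fix a cube. In each frame, the coefficient of $y^s$ is
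$$\rho_i(U-U')_{s-1}+(V-V')_s,$$
where terms with indices outside $0,\dots,L-2$ are zero. The two terms involve different rows of $\mathbf G$.

If $\rho_i\le1$, reveal the rows in increasing order of $s$. The cube confines each $(V-V')_s$ to at most $4^{L^d}$ values. If $\rho_i>1$, reveal the rows in decreasing order. The cube then confines each $(U-U')_s$ to at most $4^{L^d}$ values. In either case the cube has probability at most $4^Nq^{-2DT}$. This proves (2a).

*(b)* Put $\xi=V-V'$. On the records with $i\in A_\tau$, equality of the maps $\psi^\tau$ places $(\mathsf T_\tau\mathsf F\xi)_\tau$ within $2\sqrt N$ of $q\zeta$, where $\zeta$ is an integer vector of norm at most $3\sqrt N$. There are $2^{O(N)}$ choices of $\zeta$.

At most $(1-p_i+\eta)N$ used slots remain. On them, $\mathsf F\xi$ has norm at most $\min(4\sigma\bar\rho_i,2q)\sqrt N$. By (13), the number of possible $\xi$ is at most
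$$K^{O(N)}\min(\bar\rho_i,q)^{2(1-p_i)N}.$$
Multiplying by (15) gives the exponent $n-(1-p_i)\min(m_i,n)=f_i$, up to $O(\log K)$.

*(c)* Apply the same argument to $\xi=U-U'$ and the records with $A_\tau\setminus\{i\}\ne\emptyset$. The remaining radius is now $\min(4\sigma\bar\rho_i/\rho_i,2q)\sqrt N$, read as $2q\sqrt N$ if $\rho_i=0$. The resulting exponent is
$$n-(1-\bar p_i)\big(n-\min(n,n_i)\big)=g_i,$$
up to $O(\log K)$. ∎

## Appendix B. Proof of Lemma 5.1 for Fixed Gains

Fix $\eta>0$ and choose $\ell$ as in (14). Choose a multiple $L$ of $\ell$ so large that $M=L^d$ and $D=(L-\ell-1)^d$ satisfy
$$D\ge(1-\eta)(M+2),\qquad 2(\ell+2)^d\le\eta M.$$
Constants denoted by $C$ or implied by $O(1)$ and $O(N)$ may depend on $K$, $L$ and the gains, but not on the signal levels. Their contribution to rates is eventually below $\eta n$.

### A. Modulation and Side Information

Let $h\in\mathbb C^d$ be the vector of cross gains. The *height* of an integer polynomial is the largest absolute value of its coefficients. We use [22, Theorem 1.1], applied to the nonconstant monomials, in the following form. For almost every $h$ there is $c>0$ such that
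$$|F(h)|\ge c\,\mathrm{height}(F)^{-M/2}$$
for every nonzero integer polynomial $F$ of degree less than $L$ in each variable.

For a prime $q$, put $\hat F=c^{-1}(4Kq)^{M/2}F(h)$. By Bertrand's postulate, we can choose $q$ within a constant factor of $\mathsf{INR}^{1/(M+2)}$ so that:

1. distinct polynomials of height at most $2Kq$ have values $\hat F$ at distance at least one;
2. polynomials of height at most $2q$ satisfy $|\hat F|\le\sqrt{\mathsf{INR}}$.

In particular, $q^M\le C\,\mathsf{INR}$ and $q^{-D}\le C\,\mathsf{INR}^{-(1-\eta)}$.

Take $\mathbb F=\mathbb F_q$, with representatives in $(-q/2,q/2)$, and $T=N$. Tx$j$ sends
$$X_j[t]=\frac{\hat U_j[t]+\Pi_j[t]}{2\sqrt{\mathsf{INR}}}.$$
Over the integers, write $\sum_{j\ne i}x_{ij}U_j=V_i+qQ_i$. The vector $Q_i$ has $2^{O(N)}$ possible values. When the noise norms are at most $2\sqrt N$, inequality (5) holds with $\sigma=O(1)$ and
$$Y_i'=2Y_i,\qquad \Phi_i(U,V)=\rho_ih_{ii}\hat U+\hat V,\qquad o=q\hat Q_i.$$

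Remove the contribution of $X_k[t]$ from $Y_k'[t]$. Let $\tilde V_k[t]$ be a polynomial of height at most $Kq$ whose scaled value is nearest to the result. Put $\nu_k=\tilde V_k-V_k-qQ_k$. Then $\|\hat\nu_k\|\le C\sqrt N$. By the unit separation and a volume comparison, $\nu_k$ has $2^{O(N)}$ possible values.

Expand each polynomial as $U[t]=\sum_\mu x^{\ell\mu}U^\mu[t]$, where $\mu\in\{0,\dots,L/\ell-1\}^d$ and $U^\mu[t]\in\mathcal R_\ell$. A record is a pair $\tau=(t,\mu)$. Set
$$A_\tau=\{k:S_k[t]=1\},\qquad \psi^\tau(U)=U^\mu[t],\qquad v_k^\tau=\psi^\tau(\tilde V_k\bmod q).$$
Then $\iota^\tau=\psi^\tau(\nu_i\bmod q)$. Also, $\varepsilon_k^\tau$ differs from $\psi^\tau(\nu_k\bmod q)$ only at boundary monomials. The side information thus has at most $2^{O(N)}q^{K\eta MN}\le2^{N\Delta}$ values.

Call a block regular if, for every $i$, the empirical versions of $p_i$ and $\bar p_i$ are accurate to within $\eta$. This proves part 1.

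### B. Collision Probabilities

Cover the ball in $\mathcal E$ by $2^{O(N)}$ cubes of side $\bar\rho_i$, and fix one cube. It prescribes a square in each slot. The slots are independent because they use different rows of $\mathbf G$. As in Appendix A, a nonzero list difference produces any given polynomial with probability at most $q^{-D}$.

*(b)* If $S_i[t]=1$, the event requires $V[t]=V'[t]$, which has probability at most $q^{-D}$. In any other slot, the unit separation leaves at most $C\bar\rho_i^2$ choices for $V[t]-V'[t]$. The probability is then at most $\min(1,C\bar\rho_i^2q^{-D})$. Multiplying over slots gives (2b).

*(c)* If some other feedback link is on, the event requires $U[t]=U'[t]$. In any other slot the probability is at most $\min(1,C(\bar\rho_i/\rho_i)^2q^{-D})$. This gives (2c).

*(a)* Suppose first that $\rho_i\ge1$. Choose a coordinate where $\mathbf a-\mathbf a'$ has a nonzero entry $P_1$. Let $P_2$ be the corresponding entry of $\mathbf w-\mathbf w'$. Condition on all other entries of row $t$ of $\mathbf G$.

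Suppose two values $G_0$ and $G_0+G$ of the remaining entry both lead to the prescribed square. Subtracting the two outcomes gives integer polynomials $F_1,F_2$ of height at most $2q$ such that
$$F_1\equiv GP_1,\quad F_2\equiv GP_2\pmod q,\qquad |\rho_ih_{ii}\hat F_1+\hat F_2|\le2\bar\rho_i.\tag{16}$$
Let $\mathcal N(h_{ii})$ count all tuples $(P_1,P_2,G,F_1,F_2)$ of the stated degrees and heights that satisfy (16) and $P_1\ne0$. The probability of the square is at most $\mathcal N(h_{ii})q^{-D}$, uniformly over the lists and the square.

Fix the cross gains, and let $h_{ii}$ range over a compact annulus centered at zero. For each tuple, the inequality in (16) holds on a set of area at most $C/(1+|\hat F_1|^2)$. Given $(P_1,P_2,F_1)$, the polynomial $G$ is determined, and $F_2$ has at most $5^M$ values. There are at most $C\,\mathsf{INR}^\eta$ pairs $(P_1,P_2)$. Since the values $\hat F_1$ are unit-separated and bounded by $\sqrt{\mathsf{INR}}$,
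$$\int\mathcal N(h_{ii})\,dh_{ii}\le C\,\mathsf{INR}^\eta\sum_{F_1}\frac1{1+|\hat F_1|^2}\le Cn\,\mathsf{INR}^\eta.\tag{17}$$

If $\rho_i<1$, choose instead a coordinate with $P_2\ne0$, and count tuples with $P_2\ne0$. Divide the inequality in (16) by $h_{ii}$. Inversion has bounded Jacobian on the annulus, so the relevant area is at most $C/(1+|\hat F_2|^2)$. Now $(P_1,P_2,F_2)$ determines $G$, and (17) follows in the same way.

By Markov's inequality, $\mathcal N>\mathsf{INR}^{2\eta}$ on a set of area at most $Cn\,\mathsf{INR}^{-\eta}$. These areas are summable along the sequence in Theorem 3.2. Apply the Borel–Cantelli lemma and exhaust $\mathbb C\setminus\{0\}$ by annuli. For almost every $h_{ii}$, the probability of each square is eventually at most $C\,\mathsf{INR}^{-(1-3\eta)}$. Multiplying over slots and summing over cubes proves (2a). ∎
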